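\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Branching processes in Gaussian environment]
{Limit theorems for critical branching processes in a Gaussian environment with long memory}
\author{Claude}
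\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a branching process $(Z_n)_{n\geq0}$ whose offspring mean at time $n$ is $e^{X_n}$, where $(X_n)$ is a centred stationary Gaussian sequence. About the dependence we assume only that $\sigma_n^2=\Var(X_1+\dots+X_n)$ varies regularly with index $2H\in(0,2)$. We prove that the survival probability is equivalent to a constant times $\sigma_n/n$. Given $Z_n>0$, the normalized population size has a limit law on $(0,\infty)$, and $\log Z_n/\sigma_n$ converges in law to the size-biased maximum of fractional Brownian motion. We also find the exact tail asymptotics of the maximal population and of the total progeny, and hence of the persistence probability of a random walk in a correlated Gaussian environment.
\end{abstract}

\maketitle

\section{Introduction and main results}

A branching process in a random environment describes a population whose reproduction law changes randomly from one generation to the next. The model goes back to Smith and Wilkinson \cite{SW} and to Athreya and Karlin \cite{AK}. For critical processes in an i.i.d.\ environment, Kozlov \cite{Koz} and Geiger and Kersting \cite{GK} showed that the survival probability is equivalent to $cn^{-1/2}$. Afanasyev \cite{Afa} found the tail of the maximal population, and Afanasyev, Geiger, Kersting and Vatutin \cite{AGKV} developed the theory under Spitzer's condition. Grama, Lauvergnat and Le Page \cite{GLL1,GLL2} obtained the survival asymptotics and a Yaglom-type theorem when the environment is a finite Markov chain.

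For environments with long memory only bounds seem to be known. Motivated by a model of Oshanin, Rosso and Schehr \cite{ORS}, Aurzada, Devulder, Guillotin-Plantard and P\`ene \cite{ADGP} studied geometric offspring laws in a Gaussian environment with non-negative, regularly varying correlations and $H\geq1/2$. In the notation introduced below, they proved that
\begin{equation}\label{known}
\frac{\sigma_n}{n(\log n)^{C}}\leq\PP(Z_n>0)\leq C\frac{\sigma_n}{n}
\end{equation}
for large $n$, and they determined the tails of the maximal population and of the total progeny up to unspecified slowly varying factors. They pointed out that the conditional limit theory behind Afanasyev's exact result appears difficult to establish for correlated environments. Further estimates, for positively associated environments, are due to Chen and Guillotin-Plantard \cite{CG}. In this paper we obtain exact equivalents for all these quantities, together with conditional limit theorems. We allow every $H\in(0,1)$, correlations of any sign and general offspring laws.

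The environment is a centred stationary Gaussian sequence $X=(X_n)_{n\geq1}$, extended to negative times when convenient. The associated walk and its variance are
\[
S_0=0,\qquad S_n=X_1+\dots+X_n,\qquad \sigma_n^2=\Var S_n .
\]

\begin{condition}\label{C1}
The sequence $(\sigma_n)$ is regularly varying with index $H\in(0,1)$.
\end{condition}

This is exactly the condition under which $S_{\lfloor nt\rfloor}/\sigma_n$ converges to a standard fractional Brownian motion $B$ of Hurst index $H$. It constrains only the spectral mass of small intervals centred at $0$, see \cite{DU}. In particular the spectral measure may be purely atomic, so that $X$ need not be mixing or even ergodic. Fractional Gaussian noise corresponds to $\sigma_n=n^H$.

For each $x\in\RR$ let $f_x$ be a probability generating function, depending measurably on $x$.

\begin{condition}\label{C2}
There is $C>0$ such that, for all $x\in\RR$,
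\[
f_x'(1)=e^x\qquad\text{and}\qquad \eta(x):=\frac{f_x''(1)}{f_x'(1)^2}\leq\exp\big(C(1+|x|)^C\big).
\]
\end{condition}

Poisson laws have $\eta=1$ and geometric laws have $\eta=2$. The process $(Z_n)_{n\geq0}$ starts from $Z_0=z\geq1$ particles. Given $X$, all particles reproduce independently, and those of generation $n-1$ have the offspring generating function $f_{X_n}$. We write $\PP_z^X$ for the law given $X$ and $\PP_z$ for the annealed law. Since $\EE X_1=0$, the process is critical. Set $B^*=\max_{0\leq t\leq1}B_t$.

The first theorem replaces \eqref{known} by an equivalent.

\begin{theorem}\label{T1}
Under Conditions \ref{C1} and \ref{C2}, for every $z\geq1$ there is $u(z)\in(0,\infty)$ such that
\[
\PP_z(Z_n>0)\underset{n\to\infty}{\sim}u(z)\,H\,\EE(B^*)\,\frac{\sigma_n}{n}.
\]
\end{theorem}

The constant $u(z)$ is given by \eqref{defu}. On survival, the population is of the order of its conditional mean.

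\begin{theorem}\label{T2}
Under Conditions \ref{C1} and \ref{C2}, for every $z\geq1$ the law of $Z_ne^{-S_n}$ under $\PP_z(\,\cdot\mid Z_n>0)$ converges weakly to a probability measure $\mu_z$ on $(0,\infty)$.
\end{theorem}

To state the Yaglom-type theorem, introduce the distribution function
\[
\Phi_H^+(t)=\frac{\EE(B^*;\,B^*\leq t)}{\EE(B^*)},\qquad t\in\RR .
\]
It is continuous, because $B^*$ has no atom in $(0,\infty)$ by \cite{Tsi}. For $H=1/2$ it is the Rayleigh law, which is the limit found in \cite{GLL2}.

\begin{theorem}\label{T3}
Under Conditions \ref{C1} and \ref{C2}, for every $z\geq1$ and $t\in\RR$,
\[
\lim_{n\to\infty}\PP_z\Big(\frac{\log Z_n}{\sigma_n}\leq t\,\Big|\,Z_n>0\Big)
=\lim_{n\to\infty}\PP_z\Big(\frac{S_n}{\sigma_n}\leq t\,\Big|\,Z_n>0\Big)=\Phi_H^+(t).
\]
Moreover, given $Z_n>0$, the variables $Z_ne^{-S_n}$ and $S_n/\sigma_n$ are asymptotically independent.
\end{theorem}

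We turn to the size of the whole genealogy. For $w\in C[0,T]$, let $\Upsilon_T(w)$ be the integral over $h\in\RR$ of the number of upcrossings of $[h,h+1]$ by $w$. Lemma \ref{Lcross} shows that
\[
\kappa_H=\lim_{T\to\infty}\frac1T\,\EE\,\Upsilon_T(B)
\]
exists in $(0,\infty)$; constants of this kind are studied in \cite{DLMP}. Let $\nu(x)=\min\{k\geq1:\sigma_k\geq x\}$. This function varies regularly with index $1/H$, and $\sigma_{\nu(x)}\sim x$.

\begin{theorem}\label{T4}
Under Conditions \ref{C1} and \ref{C2}, for every $z\geq1$, as $N\to\infty$,
\[
\PP_z\Big(\sup_{k\geq0}Z_k>N\Big)\sim\PP_z\Big(\sum_{k\geq0}Z_k>N\Big)\sim u(z)\,\kappa_H\,\frac{\log N}{\nu(\log N)},
\]
with the same $u(z)$ as in Theorem \ref{T1}.
\end{theorem}

As an application, consider the nearest-neighbour walk on $\mathbb Z$ which starts at $0$ and jumps from $i$ to $i+1$ with probability $(1+e^{X_i})^{-1}$. Its hitting time of $-1$ equals $2\sum_kZ_k-1$, where $Z_0=1$ and the offspring laws are geometric with means $e^{-X_i}$; see \cite[Section 1.2]{ADGP}. Since $-X$ has the law of $X$, Theorem \ref{T4} gives, under Condition \ref{C1} alone,
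\[
\PP(\text{the walk avoids $-1$ up to time }N)\sim u(1)\,\kappa_H\,\frac{\log N}{\nu(\log N)} .
\]
This is the sharp form of \cite[Theorem 1]{ADGP}. For fractional Gaussian noise the right-hand side is equivalent to $u(1)\kappa_H(\log N)^{-(1-H)/H}$.

These results rest on the behaviour of the exit time $\tau_y=\inf\{k\geq1:y+S_k\leq0\}$.

\begin{theorem}\label{T5}
Under Condition \ref{C1}, for every $y\geq0$ there is $V(y)\in(0,\infty)$ such that, for all $t\in\RR$, as $n\to\infty$,
\[
\PP(\tau_y>n)\sim V(y)\,H\,\EE(B^*)\,\frac{\sigma_n}{n},\qquad
\PP(S_n\leq t\sigma_n\mid\tau_y>n)\to\Phi_H^+(t).
\]
\end{theorem}

The exponent $1-H$ was found by Molchan \cite{Mol} for fractional Brownian motion, and M\"onch \cite{Mon} recently obtained sharp persistence asymptotics for that process in the rough case. For walks with stationary increments, Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} and Lyu and Sivakoff \cite{LS} related persistence to the expected maximum. We use that relation in Lemma \ref{Lstat}. It controls an integral over the starting point, and does not by itself give an equivalent for a fixed $y$.

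Our strategy is taken from Grama, Lauvergnat and Le Page \cite{GLL2}. A harmonic function of the walk killed at $\tau_y$ defines a new law of the environment, under which the population survives with positive probability and $Z_ne^{-S_n}$ has a non-degenerate limit. Statements under this law are transferred to the event $\{\tau_y>n\}$, and finally $y\to\infty$. In \cite{GLL2} the harmonic function is supplied by the theory of Markov walks, which does not apply here. We construct it as a function of the whole history $(X_1,\dots,X_k)$. The main step is Lemma \ref{Lcomp}, which shows that the beginning of the conditioned walk hardly feels what is imposed at distant times. Its proof combines F\"ollmer's drift \cite{Fol,Leh}, a monotonicity argument in the spirit of Funaki and Spohn \cite{FS}, and a logarithmic cut-off of the kind used in Mermin--Wagner arguments.

Section \ref{S2} deals with the conditioned walk and contains the proof of Theorem \ref{T5}. Section \ref{S3} studies the population under the new law. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}.

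The following notation is used throughout. The letters $c,C$ stand for positive constants which may vary from line to line. They may depend on the model and on $z$; other dependences are shown by subscripts. We write $\EE(Y;A)=\EE(Y\one_A)$, and $\theta$ for the shift $(X_1,X_2,\dots)\mapsto(X_2,X_3,\dots)$. Finally, $\mathscr F_n=\sigma(X_1,\dots,X_n)$ and
\[
M_n=\max_{0\leq k\leq n}S_k,\qquad L_n=\min_{0\leq k\leq n}S_k,\qquad
\omega_n=\Big(\min_{1\leq k\leq n}S_k\Big)^+,\qquad a_n=\EE\,\omega_n .
\]

\section{Facts on Gaussian walks conditioned to stay positive}\label{S2}

Only Condition \ref{C1} is assumed in this section.

\subsection{Consequences of stationarity}
A spectral measure with finite support would give $\sigma_n^2=bn^2+O(1)$ with $b\geq0$, which is excluded. Hence every vector $(X_1,\dots,X_k)$ is non-degenerate. Set $\gamma=\min(H,1-H)/8$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give
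\begin{equation}\label{potter}
c(k/j)^{4\gamma}\leq\sigma_k/\sigma_j\leq C(k/j)^{1-4\gamma},\qquad1\leq j\leq k .
\end{equation}
Interpolate $S$ linearly. The covariances of $(S_{nt}/\sigma_n)_{t\leq T}$ converge to those of $B$. By \eqref{potter} and Kolmogorov's criterion, the $\gamma$-H\"older norms of these processes are bounded in every $L^p$. So they converge in law to $B$ in $C[0,T]$, together with the expectation of any continuous functional bounded by a polynomial in the H\"older norm. We refer to this as the invariance principle.

\begin{lemma}\label{Lstat}
We have $a_n\sim H\,\EE(B^*)\sigma_n/n$. Moreover, $\PP(\tau_0>n)\geq n^{-C}$ for $n\geq2$, and
\begin{equation}\label{late}
\PP(S_k\geq1\text{ for all }m\leq k\leq n)\leq Cma_n,\qquad m,n\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
The vectors $(X_1,\dots,X_n)$ and $(X_n,\dots,X_1)$ have the same law. Therefore
\begin{equation}\label{reversal}
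\big(\omega_n,(S_j)_{j\leq n}\big)\overset{\text{law}}{=}\big(M_n-M_{n-1},(S_n-S_{n-j})_{j\leq n}\big).
\end{equation}
Thus $a_1+\dots+a_n=\EE M_n\sim\EE(B^*)\sigma_n$. As $(a_n)$ is non-increasing, the monotone density theorem \cite[Theorem 1.7.2]{BGT} gives the first claim. Since $\omega_n\leq|X_1|\one_{\{\tau_0>n\}}$, we have $a_n^2\leq\sigma_1^2\,\PP(\tau_0>n)$, which gives the second. For $m\leq n/2$, the probability in \eqref{late} is at most
\[
\EE\Big(\min_{m\leq k\leq n}S_k-L_n\Big)=\sum_{j=0}^{m-1}\EE(\omega_{n-j}\circ\theta^j)\leq Cma_n .
\]
For $m>n/2$ the bound is trivial, because $na_n\geq c$.
\end{proof}

Let $U_k=S_k/\sigma_k$ and $R_{jk}=\Cov(U_j,U_k)$. For $p\geq0$, let $J_p$ be the set of integers in $[2^p,2^{p+1})$.

\begin{lemma}\label{Lcorr}
For $1\leq j\leq k$,
\begin{equation}\label{decay}
|R_{jk}|\leq C(j/k)^{2\gamma}.
\end{equation}
Furthermore, there are $c_0>0$ and $p_0\geq1$ such that the following holds with $k_0=2^{p_0}$.

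\emph{1.} For every finitely supported non-negative sequence $(m_k)_{k\geq k_0}$,
\begin{equation}\label{coercive}
\sum_{j,k}R_{jk}m_jm_k\geq c_0\sum_{p\geq p_0}\Big(\sum_{k\in J_p}m_k\Big)^2 .
\end{equation}

\emph{2.} The variables $\zeta_p=c_0^{-1}\sum_{i\geq p_0}2^{-\gamma|p-i|}U_{2^i}$ satisfy $\|\zeta_p\|_2\leq C$ and
\begin{equation}\label{zeta}
\Cov(\zeta_p,U_k)\geq2^{-\gamma|p-q|},\qquad p,q\geq p_0,\ k\in J_q .
\end{equation}
\end{lemma}

\begin{proof}
Let $l=\lfloor\sqrt{jk}\rfloor$ and $\bar S=l^{-1}\sum_{i=0}^{l-1}(S_{k+i}-S_i)$. Then $\|S_k-\bar S\|_2\leq C\sigma_l$ and, by stationarity,
\[
|\Cov(S_j,\bar S)|=\frac1l\Big|\sum_{r=1}^j\Cov\Big(\sum_{i=0}^{l-1}X_{r-i},\,S_k\Big)\Big|\leq\frac jl\,\sigma_l\sigma_k .
\]
Hence $|R_{jk}|\leq C\sigma_l/\sigma_k+j\sigma_l/(l\sigma_j)$, and \eqref{decay} follows from \eqref{potter}. In particular there is $C_1$ such that $|R_{jk}|\leq C_12^{-2\gamma|p-q|}$ for $j\in J_p$, $k\in J_q$.

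The function $\rho(s)=(1+s^{2H}-(1-s)^{2H})/(2s^H)$ is continuous and positive on $(0,1]$. We have $2\Cov(S_j,S_k)=\sigma_j^2+\sigma_k^2-\sigma_{k-j}^2$ for $j\leq k$. So regular variation implies that $R_{jk}-\rho(j/k)\to0$ as $k\to\infty$, uniformly for $j/k$ in compact subsets of $(0,1]$. Put $c_0=\frac13\min_{[1/2,1]}\rho$ and choose $D$ with $C_1\sum_{|i|>D}2^{-\gamma|i|}\leq c_0$. Define
\[
r_0=2c_0,\qquad r_i=0\ \ (0<|i|\leq D),\qquad r_i=-C_12^{-2\gamma|i|}\ \ (|i|>D).
\]
If $p_0$ is large enough, then $R_{jk}\geq r_{p-q}$ for $j\in J_p$, $k\in J_q$ and $p,q\geq p_0$. Since $\sum_{i\neq0}|r_i|\leq c_0$, this proves \eqref{coercive}. Since $2^{-\gamma|p-i|}\leq2^{-\gamma|p-q|}2^{\gamma|q-i|}$ and $\sum_{i\neq0}2^{\gamma|i|}|r_i|\leq c_0$, it also proves \eqref{zeta}.
\end{proof}

\subsection{Comparison of conditioned laws}
Inequality \eqref{coercive} is available only from time $k_0$ on, so we first leave the earlier steps free. For $y\geq0$ and $n\geq1$ set
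\[
K_{n,y}=\{y+S_k>0\text{ for all }k_0\leq k\leq n\}\supset\{\tau_y>n\},\qquad\bP_{n,y}=\PP(\,\cdot\mid K_{n,y}),
\]
and let $\bE_{n,y}$ be the corresponding expectation.

We shall use the following representation \cite{Fol,Leh}. Let $F$ be a positive probability density with respect to the standard Gaussian law on $\RR^d$, such that $\log F$ is $C^2$ with bounded first and second derivatives. Let $\mathsf w$ be a Brownian motion in $\RR^d$ with filtration $(\mathscr G_t)$ and semigroup $(\mathsf P_t)$. The equation
\[
G_t=\mathsf w_t+\int_0^tb_s\,ds,\qquad b_t=\nabla\log\mathsf P_{1-t}F(G_t),\qquad0\leq t\leq1,
\]
has a unique strong solution. The vector $G_1$ has density $F$ with respect to the Gaussian law, and
\begin{equation}\label{follmer}
b_t=\EE\big(\nabla\log F(G_1)\mid\mathscr G_t\big),\qquad\EE\int_0^1|b_t|^2dt=2\,\EE\log F(G_1).
\end{equation}

\begin{lemma}\label{Lcomp}
Let $y\geq0$ and $k_0\leq n\leq n'\leq n^2$. Let $g$ be a function of $(U_j)_{n\leq j\leq n^2}$ with $|g|\leq1$ which is $\Lambda$-Lipschitz for the supremum norm. Let $\bP'$ be the probability proportional to $e^g\,\bP_{n',y}$. Then the laws of $(X_j)_{j\leq n^2}$ under $\bP_{n,y}$ and under $\bP'$ admit a coupling $(X,X')$ such that
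\[
\|U_k-U_k'\|_2+\|X_k-X_k'\|_2\leq C\,\frac{\sqrt{\log n}+\Lambda}{\log n},\qquad1\leq k\leq n^{\gamma/4}.
\]
\end{lemma}

\begin{proof}
Represent $U_j$ as $\langle e_j,G\rangle$ for $j\leq d:=n^2$, where $G$ is standard Gaussian in $\RR^d$ and $\langle e_j,e_k\rangle=R_{jk}$. In this way $S_j$ and $g$ become functions on $\RR^d$. Suppose first that $g$ is smooth with bounded derivatives. Let $\varphi$ be a convex non-increasing $C^2$ function, vanishing exactly on $[0,\infty)$, with $\varphi'$ and $\varphi''$ bounded. We replace the two laws by those with Gaussian densities
\[
F\propto\exp\Big(-\sum_{k=k_0}^{n}\varphi(y+S_k)\Big),\qquad F'\propto\exp\Big(g-\sum_{k=k_0}^{n'}\varphi(y+S_k)\Big).
\]
No constant below depends on $\varphi$. Both normalizing constants are at least $e^{-1}\PP(\tau_0>n^2)$, so $\log F$ and $\log F'$ are bounded above by $C\log n$.

Construct $(G,b)$ from $F$ and $(G',b')$ from $F'$ with the same Brownian motion. Our coupling is $(G_1,G_1')$. By \eqref{follmer},
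\[
b_t=\sum_km_k(t)e_k,\qquad b_t'=\sum_k\big(m_k'(t)+m_k''(t)\big)e_k,
\]
where $m_k,m_k',m_k''$ are the bounded $(\mathscr G_t)$-martingales with terminal values
\[
-\sigma_k\varphi'(y+S_k)\one_{\{k_0\leq k\leq n\}},\qquad-\sigma_k\varphi'(y+S_k')\one_{\{k_0\leq k\leq n'\}},\qquad\partial_kg(U').
\]
We have $m_k,m_k'\geq0$ and $\sum_k|m_k''|\leq\Lambda$, and $m_k''=0$ for $k<n$. Set $\delta_k=m_k-m_k'-m_k''$ and $D_p=\sum_{k\in J_p}|\delta_k|$. Applying \eqref{coercive} to $m$ and to $m'$, we get $\sum_pD_p(t)^2\leq C(|b_t|^2+|b_t'|^2+\Lambda^2)$. Hence, by \eqref{follmer},
\begin{equation}\label{energy}
\EE\int_0^1\sum_pD_p(t)^2dt\leq C(\log n+\Lambda^2).
\end{equation}

Let $k<n$. Since $\varphi'$ is non-decreasing, $\delta_k(1)(U_k-U_k')\leq0$. On the other hand $U_k-U_k'=\int_0^1\sum_jR_{jk}\delta_j(t)\,dt$. Taking expectations and using that $\delta_k$ is a martingale, we obtain
\begin{equation}\label{sign}
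\EE\int_0^1\sum_jR_{jk}\,\delta_j(t)\delta_k(t)\,dt\leq0,\qquad k<n .
\end{equation}
Let $\chi_k=\min\{1,(2-2\log k/\log n)^+\}$, so that $\chi_k=1$ for $k\leq\sqrt n$ and $\chi_k=0$ for $k\geq n$. Multiply \eqref{sign} by $\chi_k^2$ and sum over $k$. As $R$ is symmetric and $2\chi_j\chi_k=\chi_j^2+\chi_k^2-(\chi_j-\chi_k)^2$, it follows from \eqref{decay} and \eqref{energy} that
\begin{align}
\EE\int_0^1\Big|\sum_j\chi_j\delta_je_j\Big|^2dt
&\leq\frac12\sum_{j,k}(\chi_j-\chi_k)^2|R_{jk}|\,\EE\int_0^1|\delta_j\delta_k|\,dt\notag\\
&\leq\frac{C}{\log^2n}\sum_{p,q}(1+|p-q|)^22^{-2\gamma|p-q|}\,\EE\int_0^1D_pD_q\,dt\label{cutoff}\\
&\leq C\,\frac{\log n+\Lambda^2}{\log^2n}.\notag
\end{align}

Now let $k\leq n^{\gamma/4}$, and let $v\in\RR^d$ be the vector representing either $U_k$ or $X_k=S_k-S_{k-1}$. Then $|v|\leq C$. By \eqref{decay} and $\sigma_k\leq k\sigma_1$, we have $|\langle v,e_j\rangle|\leq Ck^2j^{-2\gamma}$ for $j>\sqrt n$. Consequently
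\[
\Big|\sum_j(1-\chi_j)\delta_j\langle v,e_j\rangle\Big|\leq Ck^2n^{-\gamma}\Big(\sum_pD_p^2\Big)^{1/2}\leq\frac{C}{\log n}\Big(\sum_pD_p^2\Big)^{1/2}.
\]
Since $G_1-G_1'=\int_0^1\sum_j\delta_je_j\,dt$, this bound, \eqref{energy} and \eqref{cutoff} give the required estimate of $\|\langle v,G_1-G_1'\rangle\|_2$.

In the general case, approximate $g$ uniformly by mollification, which preserves both assumptions on $g$, and replace $\varphi$ by $r\varphi$ with $r\to\infty$. The two marginal laws converge to those in the statement. Any weak limit point of the couplings satisfies the estimate, by Fatou's lemma.
\end{proof}

Two more tools are needed. First, a standard Gaussian law conditioned on a convex set is a $1$-Lipschitz image of the unconditioned law \cite{Caf}. So if $Y$ is the maximum of finitely many finite linear combinations of the $X_k$, each of $\PP$-variance at most $s^2$, then
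\begin{equation}\label{conc}
\bP_{n,y}\big(|Y-\bE_{n,y}Y|\geq r\big)\leq2e^{-r^2/(2s^2)},\qquad r\geq0 .
\end{equation}

Second, we move the barrier by Cameron--Martin shifts, as in \cite{AD}. An element $w$ of the closed linear span of the $X_k$ is called \emph{admissible} if $\Cov(w,S_k)\geq0$ for all $k\geq k_0$. Let $\bP^w_{n,y}$ be the law of $(X_k+\Cov(w,X_k))_{k\geq1}$ under $\bP_{n,y}$. For admissible $w$ this shift maps $K_{n,y}$ into itself. On the image, the density of $\bP^w_{n,y}$ with respect to $\bP_{n,y}$ is $\exp(w-\|w\|_2^2/2)$, the norm being that of $L^2(\PP)$. The relative entropy therefore equals $\bE_{n,y}w+\|w\|_2^2/2$, and Pinsker's inequality gives
\begin{equation}\label{shift}
\sup_A\big|\bP^w_{n,y}(A)-\bP_{n,y}(A)\big|^2\leq|\bE_{n,y}w|+\|w\|_2^2 .
\end{equation}

For $m\geq k_0$ and $n\leq\infty$ define the event
\[
A_{m,n}=\{S_k>k^\gamma\text{ for }m\leq k\leq n\}\cap\{|X_k|\leq\log\max(k,m)\text{ for }1\leq k\leq n\}.
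\]

\begin{proposition}\label{Pcond}
Let $y\geq0$ and $n\geq1$.

\emph{1.} For all $k\geq1$, $|\bE_{n,y}U_k|+|\bE_{n,y}X_k|\leq C\sqrt{\log(2k)}$.

\emph{2.} If $m\geq k_0$ and $m^\gamma\geq y$, then $\bP_{n,y}(A_{m,n})\geq1-Cm^{-\gamma}$.

\emph{3.} $\PP(K_{n,y})\leq C(1+y)^{1/\gamma}a_n$.

\emph{4.} There is a law $\bP_{\infty,y}$ on the space of environments such that, for each $k$, $\bP_{n,y}\to\bP_{\infty,y}$ in total variation on $\mathscr F_k$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $n_k=\max(k_0,\lceil k^{4/\gamma}\rceil)$ and $n'\geq n\geq n_k$. Apply Lemma \ref{Lcomp} with $g=0$ along $n,n^2,n^4,\dots$ until $n'$ is reached. The errors add up to at most $C\sum_{i\geq0}(2^i\log n)^{-1/2}$. Hence the means of $U_k$ and of $X_k$ under $\bP_{n,y}$ and $\bP_{n',y}$ differ by at most $C/\sqrt{\log n}$. For the same reason the laws of $(X_1,\dots,X_k)$ under $\bP_{n,y}$ form a Cauchy sequence for the quadratic Wasserstein distance, and so they converge weakly.

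For a centred Gaussian variable $Y$ and an event $K$, Jensen's inequality applied to $e^{\lambda Y}$ gives $|\EE(Y\mid K)|\leq\|Y\|_2\sqrt{2\log(1/\PP(K))}$. With Lemma \ref{Lstat} this proves point 1 for $n\leq n_k$, and the previous paragraph extends it to all $n$. As a consequence,
\begin{equation}\label{meanzeta}
|\bE_{n,y}\zeta_p|\leq C\sqrt p,\qquad p\geq p_0 .
\end{equation}

By \eqref{zeta}, $\Cov(\zeta_{p_0},U_k)\geq k^{-\gamma}$ for $k\geq k_0$, so $\Cov(\zeta_{p_0},S_k)\geq ck^{3\gamma}$. For a large constant $C$, the admissible variable $w=Cm^{-2\gamma}\zeta_{p_0}$ thus raises $S_k$ by at least $2k^\gamma\geq k^\gamma+y$ for all $k\geq m$. The first event in the definition of $A_{m,n}$ is then certain under $\bP_{n,y}^w$. By \eqref{shift} and \eqref{meanzeta}, its $\bP_{n,y}$-probability is at least $1-Cm^{-\gamma}$. By point 1 and \eqref{conc}, the second event fails with probability at most $\sum_kC\exp(-c\log^2\max(k,m))\leq Cm^{-\gamma}$. This proves point 2.

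Choose $m=\lceil C(1+y)^{1/\gamma}\rceil$ so that point 2 gives $\PP(K_{n,y})\leq2\,\PP(A_{m,n})$. Point 3 then follows from \eqref{late}.

For point 4, let $\varrho_n$ be the Lebesgue density of $(X_1,\dots,X_k)$ under $\bP_{n,y}$. Given $x\in\RR^k$ with $|x|\leq1$, let $v$ be the linear combination of $X_1,\dots,X_k$ with $\Cov(v,X_j)=x_j$ for $j\leq k$. By \eqref{decay}, $|\Cov(v,U_j)|\leq C_k|x|j^{-2\gamma}$ for all $j$. Hence, for large $C_k'$, both $w=C_k'|x|\zeta_{p_0}$ and $w+v$ are admissible. Applying \eqref{shift} to both, we get
\[
\sup_n\|\varrho_n(\cdot-x)-\varrho_n\|_{L^1}\leq C_k|x|^{1/2}.
\]
So $\varrho_n$ is close in $L^1$, uniformly in $n$, to its convolution with a narrow Gaussian kernel. For a fixed kernel these convolutions converge in $L^1$, by weak convergence and Scheff\'e's lemma. Thus $(\varrho_n)$ converges in $L^1$. The limits are consistent in $k$ and define $\bP_{\infty,y}$.
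\end{proof}

By point 1 and \eqref{conc}, $\bE_{n,y}X_1^2\leq C$. Together with point 3, this yields
\begin{equation}\label{tail}
\EE\,\omega_n^2\leq Ca_n,\qquad
\EE(e^{L_n};\tau_y\leq n)\leq\sum_{j\geq0}e^{-y-j}\PP(\tau_{y+j+1}>n)\leq Ce^{-y/2}a_n .
\end{equation}

\subsection{Harmonic function and change of measure}
A sequence $(Y_n)$ of $\mathscr F_n$-measurable variables, defined for all large $n$, is called \emph{quasi-local} if $|Y_n|\leq C_Y(\omega_n+e^{L_n})$ for some constant $C_Y$ and
\[
\lim_{k\to\infty}\ \sup_{n\geq k}\ \sup_{A_{m,n}}|Y_n-Y_k|=0\qquad\text{for every }m\geq k_0 .
\]
In that case $|Y_n|\leq C_Y(1+|X_1|)$, and $Y_\infty=\lim_nY_n$ exists on $A_\infty=\bigcup_mA_{m,\infty}$. The sequences $\omega_n$, $e^{L_n}$ and $\one_{\{\tau_y>n\}}$ are quasi-local, since for them $Y_n=Y_k$ on $A_{m,n}$ once $k$ is large. The property is preserved under multiplication by $\one_{\{\tau_y>n\}}$ or by a fixed bounded function of finitely many coordinates.

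\begin{proposition}\label{PQ}
There is a $\sigma$-finite measure $\bQ$, carried by $A_\infty$, such that for every quasi-local sequence $(Y_n)$ the limit $Y_\infty$ is $\bQ$-integrable and
\begin{equation}\label{transfer}
\lim_{n\to\infty}a_n^{-1}\EE Y_n=\bQ(Y_\infty):=\int Y_\infty\,d\bQ .
\end{equation}
For every $y\geq0$, $V(y):=\bQ(\tau_y=\infty)$ satisfies $0<V(y)\leq C(1+y)^{1/\gamma}$.
\end{proposition}

\begin{proof}
Fix $y$. By points 2 and 4 of Proposition \ref{Pcond}, $\bP_{\infty,y}(A_\infty)=1$. For large $m$ and $n\geq k$, the Cauchy--Schwarz inequality gives $\bE_{n,y}|Y_n-Y_k|\leq\sup_{A_{m,n}}|Y_n-Y_k|+CC_Ym^{-\gamma/2}$. Hence
\begin{equation}\label{local}
\lim_{k\to\infty}\sup_{n\geq k}\bE_{n,y}|Y_n-Y_k|=0 .
\end{equation}
By point 4 and uniform integrability, $\bE_{n,y}Y_k\to\bE_{\infty,y}Y_k$ as $n\to\infty$. With \eqref{local} and dominated convergence, this shows that $\bE_{n,y}Y_n\to\bE_{\infty,y}Y_\infty$.

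For $Y_n=\omega_n$ we find that $a_n/\PP(K_{n,y})$ has a finite limit, which is positive by point 3. Call it $1/\lambda_y$ and set $\bQ_y=\lambda_y\bP_{\infty,y}(\,\cdot\cap\{\tau_y=\infty\})$. Then, for every quasi-local sequence,
\[
\lim_{n\to\infty}a_n^{-1}\EE(Y_n;\tau_y>n)=\bQ_y(Y_\infty).
\]
Taking $Y_n=\one_D\one_{\{\tau_{y'}>n\}}$ with $D\in\mathscr F_k$ and $y'\leq y$, we see that $\bQ_{y'}$ is the restriction of $\bQ_y$ to $\{\tau_{y'}=\infty\}$. Let $\bQ$ be the increasing limit of $\bQ_y$ as $y\to\infty$. The upper bound on $V$ comes from point 3, and it implies $\bQ(e^{L_\infty})<\infty$. Also $\bQ(\omega_\infty)=\bQ_0(\omega_\infty)=1$, so $V(y)\geq V(0)>0$. Finally, \eqref{transfer} follows on letting $y\to\infty$ and using \eqref{tail}.
\end{proof}

On $\mathscr F_k$, the measure $\bQ_y$ has a density $V_k(y;X_1,\dots,X_k)$ with respect to $\PP$, which vanishes on $\{\tau_y\leq k\}$. Consistency of these densities reads
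\[
\EE\big(V_{k+1}\one_{\{\tau_y>k+1\}}\mid\mathscr F_k\big)=V_k,\qquad V_0=V(y).
\]
Thus $(V_k)$ is a harmonic function for the Markov chain of histories $(X_1,\dots,X_k)$ killed at $\tau_y$. Its Doob transform $\PP_y^+=\bQ_y/V(y)$ is the counterpart of the measure used in \cite{GLL2}. Working with $\bQ$ allows us to treat all $y$ at once.

\subsection{Conditioned limit theorems}
Fix $T\geq1$ and set $\ee_n=(\log n)^{-3/4}$. Let $\mathscr C_{n,T}$ be the class of functions $\Psi$ of $(S_k/\sigma_n)_{n\leq k\leq Tn}$ which are non-decreasing in each coordinate and increase by $r$ when $r$ is added to all coordinates. Such functions are $1$-Lipschitz for the supremum norm.

\begin{proposition}\label{Pindep}
For every quasi-local sequence $(Y_n)$, uniformly in $\Psi\in\mathscr C_{n,T}$,
\begin{align}
\EE(|Y_n|;\,|\Psi|\leq\ee_n)&=o(a_n),\label{anti}\\
\EE(Y_n;\,\Psi>0)&=\bQ(Y_\infty)\,\EE(\omega_n;\,\Psi>0)+o(a_n).\label{indep}
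\end{align}
\end{proposition}

\begin{proof}
Fix $y\geq0$, and let $p$ be such that $n\in J_p$. By \eqref{zeta} and \eqref{potter}, for large $C_T$ the admissible variable $w=C_T\ee_n\zeta_p$ raises $\Psi$ by at least $3\ee_n$. Since $\ee_n\sqrt p\to0$, \eqref{shift} and \eqref{meanzeta} give $\bP_{n,y}(\Psi\geq-\ee_n)\leq\bP_{n,y}(\Psi\geq2\ee_n)+o(1)$. Therefore
\begin{equation}\label{anti2}
\bP_{n,y}(|\Psi|\leq\ee_n)\to0 .
\end{equation}
By the Cauchy--Schwarz inequality, $\{\tau_y>n\}$ contributes $o(a_n)$ to \eqref{anti}. Letting $y\to\infty$ and using \eqref{tail} proves \eqref{anti}.

Put $\psi=\min(1,\Psi^+/\ee_n)$. Apply Lemma \ref{Lcomp} with $n'=n$ and $g=\log(1+\psi)$. Here $\Lambda\leq C_T/\ee_n=o(\log n)$. It follows that, for every bounded Lipschitz function $F$ of $(X_1,\dots,X_k)$,
\[
\bE_{n,y}(F\psi)-\bE_{n,y}(F)\,\bE_{n,y}(\psi)\to0 .
\]
By \eqref{anti2}, $\psi$ may be replaced by $\one_{\{\Psi>0\}}$. Let $\widetilde Y_n=Y_n\one_{\{\tau_y>n\}}$. Approximating $\widetilde Y_k$ in $L^1(\bP_{\infty,y})$ by bounded Lipschitz functions and using point 4 of Proposition \ref{Pcond}, we may replace $F$ by $\widetilde Y_k$. By \eqref{local} we may then replace it by $\widetilde Y_n$. Thus
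\[
a_n^{-1}\EE(Y_n;\,\tau_y>n,\,\Psi>0)=\bQ_y(Y_\infty)\,\bP_{n,y}(\Psi>0)+o(1).
\]
The case $Y_n=\omega_n$ shows that $\bP_{n,y}(\Psi>0)=a_n^{-1}\EE(\omega_n;\Psi>0)+o(1)$. Substituting this and letting $y\to\infty$, we obtain \eqref{indep}.
\end{proof}

Proposition \ref{Pindep} reduces questions on the scale $n$ to the single weight $\omega_n$, for which stationarity gives explicit answers.

\begin{lemma}\label{Lend}
For every $t\in\RR$, $a_n^{-1}\EE(\omega_n;\,S_n>t\sigma_n)\to1-\Phi_H^+(t)$.
\end{lemma}

\begin{proof}
Let $g:\RR\to[0,1]$ be $1$-Lipschitz, let $\ee\in(0,1)$ and $n'=\lfloor(1+\ee)n\rfloor$. We use \eqref{reversal} at each time $k\in(n,n']$, noting that $S_k=M_k$ whenever $M_k>M_{k-1}$:
\[
\Sigma_n:=\frac1{\sigma_n}\sum_{n<k\leq n'}\EE\Big[\omega_k\,g\Big(\frac{S_n}{\sigma_n}\Big)\Big]
=\EE\sum_{n<k\leq n'}\frac{M_k-M_{k-1}}{\sigma_n}\,g\Big(\frac{M_k-S_{k-n}}{\sigma_n}\Big).
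\]
The last sum differs from $\int_{M_n/\sigma_n}^{M_{n'}/\sigma_n}g$ by at most
\[
\frac{M_{n'}-M_n}{\sigma_n^2}\Big(\max_{k\leq n'}|X_k|+\max_{j\leq n'-n}|S_j|\Big).
\]
Write $B_s^*=\max_{[0,s]}B$. The expectation of this error tends to $\EE[(B^*_{1+\ee}-B^*_1)\max_{[0,\ee]}|B|]$, which is $o(\ee)$. Indeed, $\EE(B^*_{1+\ee}-B^*_1)=O(\ee)$ by scaling, while $\PP(\max_{[0,\ee]}|B|>\ee^{H/2})$ decays faster than any power of $\ee$. Scaling also gives
\[
\EE\int_0^{B^*_{1+\ee}}g-\EE\int_0^{B^*_1}g=\EE\int_{B^*}^{(1+\ee)^HB^*}g=\ee H\,\EE\big(B^*g(B^*)\big)+o(\ee).
\]
So all limit points of $(\Sigma_n)$ are within $o(\ee)$ of $\ee H\,\EE(B^*g(B^*))$.

On the other hand, $\omega_{n'}\leq\omega_k\leq\omega_n$ for $n<k\leq n'$. Hence
\[
\Sigma_n=\frac{(n'-n)a_n}{\sigma_n}\Big(a_n^{-1}\EE\big[\omega_ng(S_n/\sigma_n)\big]+O(1-a_{n'}/a_n)\Big).
\]
The first factor tends to $\ee H\,\EE(B^*)$, and $a_{n'}/a_n\to(1+\ee)^{H-1}$. Letting $\ee\to0$, we get $a_n^{-1}\EE[\omega_ng(S_n/\sigma_n)]\to\EE(B^*g(B^*))/\EE(B^*)$. This proves the lemma, since $\Phi_H^+$ is continuous.
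\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Take $Y_n=\one_{\{\tau_y>n\}}$. The first claim follows from Proposition \ref{PQ} and Lemma \ref{Lstat}. The second follows from Lemma \ref{Lend} and \eqref{indep} with $\Psi=S_n/\sigma_n-t$.
\end{proof}

\section{Preparatory results for branching processes}\label{S3}

From now on both conditions are assumed and $z\geq1$ is fixed. Set
\[
q_n=\PP_z^X(Z_n>0),\qquad q_\infty=\lim_{n\to\infty}q_n,\qquad W_n=Z_ne^{-S_n}.
\]
For every environment, $(W_n)$ is a non-negative martingale of mean $z$; let $W$ be its limit. Since $q_n\leq\EE_z^XZ_k$ for all $k\leq n$,
\begin{equation}\label{qbound}
q_n\leq ze^{L_n}.
\end{equation}
For $k\leq n$ put
\[
\Delta_{k,n}=e^{-S_n}+\sum_{j=k}^{n-1}\eta(X_{j+1})e^{-S_j}.
\]
Differentiating $f_{X_{k+1}}\circ\dots\circ f_{X_n}$ twice at $1$, we see that the contribution to $W_n$ of one particle of generation $k$ has mean $e^{-S_k}$ and second moment $e^{-S_k}\Delta_{k,n}$. Distinct particles contribute independently, so
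\begin{equation}\label{var}
\EE_z^X(W_n-W_k)^2\leq z\Delta_{k,n}.
\end{equation}

\begin{lemma}\label{Llaplace}
For every $\lambda>0$, the sequence $Y_n^\lambda=\EE_z^X(1-e^{-\lambda W_n})$ is quasi-local, with limit $Y^\lambda_\infty=\EE_z^X(1-e^{-\lambda W})$.
\end{lemma}

\begin{proof}
We have $0\leq Y_n^\lambda\leq q_n\leq ze^{L_n}$, and $|Y_n^\lambda-Y_k^\lambda|\leq\lambda\sqrt{z\Delta_{k,n}}$ by \eqref{var}. On $A_{m,n}$, for $m\leq k\leq n$, Condition \ref{C2} gives
\[
\Delta_{k,n}\leq\sum_{j\geq k}\exp\big(C(1+\log(j+1))^C-j^\gamma\big).
\]
The right-hand side tends to $0$ as $k\to\infty$.
\end{proof}

The next lemma is the non-degeneracy step. As in \cite{AGKV}, we look at the population at the future minima of the walk. The renewal structure used there is absent, and we replace it by a recurrence argument for $\bQ$.

\begin{lemma}\label{Lnondeg}
For $\bQ$-almost every environment, $\PP_z^X(W>0)=q_\infty>0$.
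\end{lemma}

\begin{proof}
On $A_\infty$ we have $S_n\to\infty$ and $\Gamma:=\sum_{j\geq0}\eta(X_{j+1})e^{-S_j}<\infty$. The contribution of one particle of generation $k$ is then a martingale bounded in $L^2$. Its limit has mean $e^{-S_k}$ and second moment $e^{-2S_k}\,\Gamma\circ\theta^k$. By the Cauchy--Schwarz inequality,
\[
\PP_z^X(W>0\mid Z_0,\dots,Z_k)\geq\frac{\one_{\{Z_k>0\}}}{\Gamma\circ\theta^k}.
\]
For $k=0$ this gives $\PP_z^X(W>0)>0$. As $k\to\infty$, the left-hand side tends almost surely to $\one_{\{W>0\}}$. So it remains to prove that
\begin{equation}\label{recur}
\liminf_{k\to\infty}\Gamma\circ\theta^k<\infty\qquad\bQ\text{-a.e.}
\end{equation}

We claim that
\begin{equation}\label{subinv}
\bQ(\theta^{-1}D)\leq\bQ(D)\qquad\text{for all measurable }D .
\end{equation}
Let first $D\in\mathscr F_k$ and $y,y'\geq0$. The indicators of the events $\theta^{-1}(D\cap\{\tau_y>n-1\})\cap\{\tau_{y'}>n\}$ form a quasi-local sequence. By stationarity, their expectations are at most $\PP(D,\tau_y>n-1)$. Since $a_{n-1}\sim a_n$, \eqref{transfer} gives
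\[
\bQ_{y'}\big(\theta^{-1}(D\cap\{\tau_y=\infty\})\big)\leq\bQ_y(D).
\]
Both sides are finite measures in $D$, so the inequality extends to all measurable $D$. Letting $y,y'\to\infty$ proves \eqref{subinv}.

Let $E=\{\tau_0=\infty\}$, a set of finite $\bQ$-measure. As $S_n\to\infty$, almost every orbit of $\theta$ visits $E$ infinitely often. Let $\theta_E:E\to E$ be the first return map. For $D\subset E$ put $D_0=D$ and $D_j=\theta^{-1}D_{j-1}\setminus E$. By \eqref{subinv},
\[
\bQ(\theta_E^{-1}D)=\sum_{j\geq1}\bQ(E\cap\theta^{-1}D_{j-1})\leq\sum_{j\geq1}\big(\bQ(D_{j-1})-\bQ(D_j)\big)\leq\bQ(D).
\]
Fatou's lemma now yields
\[
\bQ\big(E,\ \liminf_{j}\Gamma\circ\theta_E^j>r\big)\leq\bQ(E,\ \Gamma>r)\underset{r\to\infty}{\longrightarrow}0 .
\]
Hence \eqref{recur} holds almost everywhere on $E$. By \eqref{subinv}, the preimages of the exceptional set under all $\theta^k$ are null. Since almost every orbit meets $E$, \eqref{recur} follows.
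\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S4}

Define
\begin{equation}\label{defu}
u(z)=\bQ(q_\infty)=\lim_{y\to\infty}V(y)\,\EE_y^+(q_\infty),
\end{equation}
where $\EE_y^+$ is the expectation under $\PP_y^+$. This number is positive by Lemma \ref{Lnondeg}, and finite by \eqref{qbound} and Proposition \ref{PQ}.

\begin{proof}[Proof of Theorem \ref{T1}]
For $n\geq k$ we have $Y_n^\lambda\leq q_n\leq\min(q_k,ze^{L_n})$. For fixed $\lambda$ and $k$, both bounds are quasi-local in $n$. By \eqref{transfer},
\[
\bQ(Y_\infty^\lambda)\leq\liminf_{n\to\infty}\frac{\EE q_n}{a_n}\leq\limsup_{n\to\infty}\frac{\EE q_n}{a_n}\leq\bQ\big(\min(q_k,ze^{L_\infty})\big).
\]
The right-hand side tends to $u(z)$ as $k\to\infty$, by dominated convergence. The left-hand side tends to $\bQ(\PP_z^X(W>0))$ as $\lambda\to\infty$, and this equals $u(z)$ by Lemma \ref{Lnondeg}. Hence $\PP_z(Z_n>0)=\EE q_n\sim u(z)a_n$, and Lemma \ref{Lstat} concludes the proof.
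\end{proof}

The same argument shows that $\limsup_na_n^{-1}\EE|q_n-Y_n^\lambda|\to0$ as $\lambda\to\infty$. Proposition \ref{Pindep} therefore extends to $q_n$: uniformly in $\Psi\in\mathscr C_{n,T}$,
\begin{equation}\label{qindep}
\EE(q_n;\,|\Psi|\leq\ee_n)=o(a_n),\qquad\EE(q_n;\,\Psi>0)=u(z)\,\EE(\omega_n;\,\Psi>0)+o(a_n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
For Borel sets $D\subset(0,\infty)$, let $\mu_z(D)=\bQ(\PP_z^X(W\in D))/u(z)$. By Lemma \ref{Lnondeg} this is a probability measure on $(0,\infty)$. For every $\lambda>0$,
\[
\EE_z(1-e^{-\lambda W_n}\mid Z_n>0)=\frac{\EE Y_n^\lambda}{\EE q_n}\longrightarrow\frac{\bQ(Y_\infty^\lambda)}{u(z)}=\int(1-e^{-\lambda w})\,\mu_z(dw).
\]
The continuity theorem for Laplace transforms gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\Psi=S_n/\sigma_n-t$. By \eqref{qindep} and Lemma \ref{Lend},
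\[
\PP_z(S_n>t\sigma_n\mid Z_n>0)\to1-\Phi_H^+(t).
\]
Given $Z_n>0$, the difference $\log Z_n-S_n=\log W_n$ is tight by Theorem \ref{T2}. So $\log Z_n/\sigma_n$ has the same limit law as $S_n/\sigma_n$. Finally, \eqref{indep} applied to $Y_n^\lambda$ gives
\[
\EE_z\big(1-e^{-\lambda W_n};\,S_n>t\sigma_n\mid Z_n>0\big)\to(1-\Phi_H^+(t))\int(1-e^{-\lambda w})\,\mu_z(dw),
\]
which is the asymptotic independence.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S5}

Roughly speaking, the population exceeds $N$ when it stays alive until the walk reaches $\log N$. We compare this event with the weight
\[
\beta_x=\operatorname{Leb}\Big\{r\geq0:\ S_k\geq r+x\text{ and }\min_{1\leq j\leq k}S_j>r\text{ for some }k\geq1\Big\},
\]
whose mean can be found by counting upcrossings.

\begin{lemma}\label{Lcross}
The limit $\kappa_H$ exists in $(0,\infty)$, and $\EE\beta_x\sim\kappa_H\,x/\nu(x)$ as $x\to\infty$.
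\end{lemma}

\begin{proof}
Call $j\geq0$ a starting time for the level $h$ if $S_j\leq h$ and, after time $j$, the walk reaches $[h+x,\infty)$ before it returns to $(-\infty,h]$. The set of levels for which $j$ is a starting time has measure $\beta_x\circ\theta^j$. The number of starting times $j<n$ equals the number of upcrossings of $[h,h+x]$ completed by time $n$, or exceeds it by one. The latter can happen only if $h<S_n<h+x$.

Write $\nu=\nu(x)$ and $w_x(t)=S_{\nu t}/x$, and take $n=T\nu$ with an integer $T\geq1$. Integrating over $h$ and taking expectations, we obtain
\begin{equation}\label{sandwich}
\frac{\EE\Upsilon_T(w_x)}{T}\leq\frac{\nu\,\EE\beta_x}{x}\leq\frac{\EE\Upsilon_T(w_x)+1}{T}.
\end{equation}

The functional $\Upsilon_T$ is continuous on $C[0,T]$. Indeed, near a given path $w$, the number of upcrossings of $[h,h+1]$ is bounded uniformly in $h$ and vanishes for large $|h|$. It is continuous at $w$ unless $h$ or $h+1$ is a local extreme value or an endpoint value of $w$, which excludes only countably many $h$. Moreover, if $w$ has $\gamma$-H\"older constant $r$, each upcrossing takes time at least $r^{-1/\gamma}$, so that $\Upsilon_T(w)\leq C_Tr^{1+1/\gamma}$. By the invariance principle, $\EE\Upsilon_T(w_x)\to\EE\Upsilon_T(B)\in(0,\infty)$.

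By \eqref{sandwich}, all limit points of $\nu\,\EE\beta_x/x$ lie between $\EE\Upsilon_T(B)/T$ and $(\EE\Upsilon_T(B)+1)/T$. Letting $T\to\infty$ proves both claims, since $\Upsilon_T$ is monotone in $T$.
\end{proof}

The second lemma excludes an early visit to a high level.

\begin{lemma}\label{Learly}
For all $l\geq1$ and $r\geq0$, $\ \EE(\omega_l+e^{L_l};\,M_{2l}\geq r\sigma_l)\leq Ca_le^{-cr^2}$.
\end{lemma}

\begin{proof}
Let $S^*=\max_{j\leq3l}|S_j|$. By \eqref{reversal} and $\EE(S^*)^2\leq C\sigma_l^2$, for any $r_0>0$,
\[
\sum_{2l<k\leq3l}\EE(\omega_k;\,M_{2l}>r_0\sigma_l)\leq\EE(S^*;\,2S^*>r_0\sigma_l)\leq C\sigma_l/r_0 .
\]
On the other hand, $\sum_{2l<k\leq3l}a_k\geq c\sigma_l$, and $\omega_k\leq\omega_l$ in this range. So for a large constant $r_0$ we have $\EE(\omega_l;M_{2l}\leq r_0\sigma_l)\geq ca_l$. By \eqref{tail} and the Cauchy--Schwarz inequality, $\PP(\tau_0>l,M_{2l}\leq r_0\sigma_l)\geq ca_l$. Point 3 of Proposition \ref{Pcond} then gives
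\[
\bP_{l,y}(M_{2l}\leq r_0\sigma_l)\geq c(1+y)^{-1/\gamma},\qquad y\geq0 .
\]
In view of \eqref{conc}, this forces $\bE_{l,y}M_{2l}\leq C\sigma_l\sqrt{\log(2+y)}$. Using \eqref{conc} and point 3 once more,
\[
\PP(\tau_y>l,\,M_{2l}\geq r\sigma_l)\leq C(1+y)^Ca_le^{-cr^2}.
\]
Multiplying by $e^{1-y}$ and summing over integers $y\geq1$ bounds the term with $e^{L_l}$. The case $y=0$, \eqref{tail} and the Cauchy--Schwarz inequality bound the term with $\omega_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $\ee\in(0,1)$ and set
\[
x=\log N,\qquad\nu=\nu(x),\qquad n=\lfloor\ee\nu\rfloor,\qquad n'=\lfloor\nu/\ee\rfloor,\qquad h=\ee_n\sigma_n .
\]
For large $N$ we have $n^\gamma\leq h\leq x/2$, and the function
\[
\Psi=\frac1{\sigma_n}\max_{n\leq k\leq n'}\min\Big(S_k-x,\ \min_{n\leq j\leq k}S_j\Big)
\]
belongs to $\mathscr C_{n,T}$ with $T=2\ee^{-2}$. Call a quantity \emph{small} if its absolute value is at most $(C\ee^{1-H}+o(1))a_\nu$ as $N\to\infty$, with $C$ independent of $\ee$. Thus $a_{n'}$ is small, and so is any term $o(a_n)$.

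Let $\vartheta=\inf\{k:S_k\geq x/2\}$. Split according to $\vartheta\in[l,2l)$, where $l\leq n$ runs over the powers of $2$. By Lemmas \ref{Learly} and \ref{Lstat} and by \eqref{potter},
\begin{equation}\label{early}
\EE(\omega_\vartheta+e^{L_\vartheta};\,\vartheta\leq n)\leq Ca_\nu\sum_l\frac\nu l\exp\big(-c(\nu/l)^{8\gamma}\big)\leq C\ee\,a_\nu ,
\end{equation}
which is small.

\emph{Step 1: $\EE\beta_x-\EE(\omega_n;\Psi>0)$ is small.}
On $\{\vartheta\leq n\}$, both $\beta_x$ and $\omega_n$ are at most $\omega_\vartheta$, and \eqref{early} applies. On $\{\vartheta>n\}$ we have $\beta_x\leq\omega_n$, and there are three cases. If $\Psi>\ee_n$, then $\beta_x\geq\min(\omega_n,h)$, while $\EE(\omega_n-h)^+\leq\EE\omega_n^2/h=o(a_n)$. If $\Psi<-\ee_n$, then any time $k$ in the definition of $\beta_x$ exceeds $n'$, so $\beta_x\leq\omega_{n'}$. The case $|\Psi|\leq\ee_n$ contributes $o(a_n)$ by \eqref{anti}.

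\emph{Step 2: lower bound for the maximum.}
On $\{\Psi>\ee_n\}$, let $k\in[n,n']$ be the first time such that $S_k>x+h$ and $S_j>h$ for all $n\leq j\leq k$. This time depends only on the environment. Outside an event of probability $o(a_n)$ we have $\max_{j\leq n'}|X_j|\leq\log n$, and then $\Delta_{n,k}\leq e^{-h/2}$ for large $N$, by Condition \ref{C2}. For such environments, \eqref{var} gives
\[
\PP_z^X(|W_k-W_n|>1/n)\leq zn^2e^{-h/2}=o(a_n).
\]
Also $\PP_z(0<W_n\leq2/n)=o(a_n)$, by Theorems \ref{T1} and \ref{T2}. Off these events, $Z_n>0$ implies $Z_k\geq e^{x+h}/n>N$. Hence
\[
\PP_z\Big(\sup_kZ_k>N\Big)\geq\EE(q_n;\,\Psi>\ee_n)-o(a_n).
\]

\emph{Step 3: upper bound for the total progeny.}
Let $\vartheta'=\inf\{k:S_k\geq x-h\}\geq\vartheta$. By Markov's inequality given the environment,
\[
\PP_z\Big(\sum_{k<\min(\vartheta',n')}Z_k>N\Big)\leq zn'e^{-h}=o(a_n).
\]
Off this event, $\sum_kZ_k>N$ implies that the population is alive at time $\min(\vartheta',n')$. The probability that $Z_{n'}>0$ is small by Theorem \ref{T1}. The probability that $\vartheta'\leq n$ and $Z_{\vartheta'}>0$ is small by \eqref{qbound} and \eqref{early}. In the remaining case $n<\vartheta'<n'$ and $Z_{\vartheta'}>0$. Then $Z_n>0$, and either $\Psi\geq-\ee_n$ or $L_{\vartheta'}<-h$. By \eqref{qbound}, the second alternative has probability at most $ze^{-h}=o(a_n)$. Hence, up to a small term,
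\[
\PP_z\Big(\sum_kZ_k>N\Big)\leq\EE(q_n;\,\Psi\geq-\ee_n).
\]

Since $\sup_kZ_k\leq\sum_kZ_k$, Steps 2 and 3 and \eqref{qindep} show that both probabilities in the theorem differ from $u(z)\,\EE(\omega_n;\Psi>0)$ by a small term. By Step 1 they differ from $u(z)\,\EE\beta_x$ by a small term. Finally, $a_\nu\sim H\,\EE(B^*)\,x/\nu$ by Lemma \ref{Lstat}, and $\EE\beta_x\sim\kappa_H\,x/\nu$ by Lemma \ref{Lcross}. Letting $N\to\infty$ and then $\ee\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Afa} V.~I. Afanasyev, On the maximum of a critical branching process in a random environment, \emph{Discrete Math. Appl.} 9 (1999), 267--284.

\bibitem{AGKV} V.~I. Afanasyev, J. Geiger, G. Kersting and V.~A. Vatutin, Criticality for branching processes in random environment, \emph{Ann. Probab.} 33 (2005), 645--673.

\bibitem{AK} K.~B. Athreya and S. Karlin, On branching processes with random environments I: Extinction probabilities, \emph{Ann. Math. Statist.} 42 (1971), 1499--1520.

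\bibitem{AD} F. Aurzada and S. Dereich, Universality of the asymptotics of the one-sided exit problem for integrated processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013), 236--251.

\bibitem{ADGP} F. Aurzada, A. Devulder, N. Guillotin-Plantard and F. P\`ene, Random walks and branching processes in correlated Gaussian environment, \emph{J. Stat. Phys.} 166 (2017), 1--23; arXiv:1607.00999.

\bibitem{AGP} F. Aurzada, N. Guillotin-Plantard and F. P\`ene, Persistence probabilities for stationary increment processes, \emph{Stochastic Process. Appl.} 128 (2018), 1750--1771.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{Caf} L.~A. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, \emph{Comm. Math. Phys.} 214 (2000), 547--563.

\bibitem{CG} X. Chen and N. Guillotin-Plantard, Branching processes in correlated random environment, arXiv:1903.11338 (2019).

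\bibitem{DLMP} P. Das, R. {\L}ochowski, T. Matsuda and N. Perkowski, Level crossings of fractional Brownian motion, arXiv preprint (2023).

\bibitem{DU} G. Deligiannidis and S. Utev, Variance of partial sums of stationary sequences, \emph{Ann. Probab.} 41 (2013), 3606--3616.

\bibitem{Fol} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes, in \emph{Stochastic Differential Systems}, Lect. Notes Control Inf. Sci. 69, Springer, 1985, 156--163.

\bibitem{FS} T. Funaki and H. Spohn, Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model, \emph{Comm. Math. Phys.} 185 (1997), 1--36.

\bibitem{GK} J. Geiger and G. Kersting, The survival probability of a critical branching process in a random environment, \emph{Theory Probab. Appl.} 45 (2001), 517--525.

\bibitem{GLL1} I. Grama, R. Lauvergnat and \'E. Le Page, The survival probability of critical and subcritical branching processes in finite state space Markovian environment, \emph{Stochastic Process. Appl.} 129 (2019), 2485--2527.

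\bibitem{GLL2} I. Grama, R. Lauvergnat and \'E. Le Page, Limit theorems for critical branching processes in a finite state space Markovian environment, arXiv version of December 2024.

\bibitem{Koz} M.~V. Kozlov, On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment, \emph{Theory Probab. Appl.} 21 (1976), 791--804.

\bibitem{Leh} J. Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013), 885--899.

\bibitem{LS} H. Lyu and D. Sivakoff, Persistence of sums of correlated increments and clustering in cellular automata, \emph{Stochastic Process. Appl.} 129 (2019), 1132--1152.

\bibitem{Mol} G.~M. Molchan, Maximum of a fractional Brownian motion: probabilities of small values, \emph{Comm. Math. Phys.} 205 (1999), 97--111.

\bibitem{Mon} C. M\"onch, Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion, arXiv:2607.21374 (2026).

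\bibitem{ORS} G. Oshanin, A. Rosso and G. Schehr, Anomalous fluctuations of currents in Sinai-type random chains with strongly correlated disorder, \emph{Phys. Rev. Lett.} 110 (2013), 100602.

\bibitem{SW} W.~L. Smith and W.~E. Wilkinson, On branching processes in random environments, \emph{Ann. Math. Statist.} 40 (1969), 814--827.

\bibitem{Tsi} B.~S. Tsirelson, The density of the distribution of the maximum of a Gaussian process, \emph{Theory Probab. Appl.} 20 (1975), 847--856.

\end{thebibliography}

\end{document}
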